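\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{Forward Brownian Motion Between Parabolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burdzy and Scheutzow which determines
the pairs of parabolas that can confine a forward Brownian motion as time goes
to $-\infty$. We prove all three parts of the theorem, including the critical
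case and infinite boundaries. No theorem on slow points is assumed. Apart from
textbook facts, we use only the classical spectral theory of the
Ornstein--Uhlenbeck process on an interval.
\end{abstract}

\maketitle

\section{Introduction}

A process $\{X_t,\,t\in\R\}$ is a \emph{forward Brownian motion} (FBM) if its
future increments form a standard Brownian motion when viewed from each member
of a sequence of random times tending to $-\infty$. Burdzy and Scheutzow
\cite{BS} introduced these processes and showed that their backward behavior
can be far from Brownian.

Can an FBM stay between $c_1\sqrt{|t|}$ and $c_2\sqrt{|t|}$ as $t\to-\infty$?
The answer depends on whether an Ornstein--Uhlenbeck eigenvalue
$\lambda_0(c_1,c_2)$ lies below or above $1$. This sharp criterion,
\cite[Thm.~4.3]{BS}, is the most substantial of the several theorems in that
paper, and it is our subject. It is stated in full as Theorem \ref{main} below.

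The only earlier proof that we know is the original one. In both directions it
relies on Perkins' theorem on Brownian slow points \cite[Thm.~2(a)]{Perkins};
see also \cite{Davis,GP}. The existence proof concatenates Brownian pieces
whose time reversals stay between two parabolas. For the pieces to fit
together, each reversal must obey tighter bounds on an initial stretch and at
its far end. Most of the work in \cite{BS} goes into adding these bounds to a
slow point. When $c_1>0$, this takes a path surgery with three time zones and
a system of inequalities for auxiliary constants. The critical case requires
further modifications.

We impose the tighter bounds from the outset. They cost only a constant factor
in probability, so a second moment computation and a zero-one law produce the
required pieces directly, for all signs of $c_1$ and $c_2$. This replaces both
the slow point theorem and the surgery. A single concatenation then gives the
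asymptotic bounds in all cases, critical or not. In the opposite direction,
rounding a random time to an integer reduces the proof to a union bound.

Several ingredients are borrowed. The concatenation scheme, the idea of the
tighter bounds, the inductive choice of scales and the summation in part (iii)
come from \cite{BS}, as does the use of the series $\sum n^{-\lambda_0}$ in
part (i). The reduction of square root boundaries to the Ornstein--Uhlenbeck
process goes back to Breiman \cite{Breiman}. Second moments combined with
compactness are a standard way to find exceptional times; see
\cite[Chap.~10]{MP}, and \cite{KL} for a recent application to slow points of
fractional Brownian motion.

Section \ref{sec:def} fixes the notation and recalls the spectral facts. The
pieces are constructed in Section \ref{sec:stop} and the theorem is proved in
Section \ref{sec:min}. Section \ref{sec:max} is an independent supplement,
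which shortens the proof of the companion result on fast backward growth,
\cite[Thm.~3.3]{BS}. Two questions are raised in Section \ref{sec:open}.

\section{Definitions and basic estimates}\label{sec:def}

Brownian motions are standard and start from $0$, and $\N=\{1,2,\dots\}$. The
letters $I$ and $J$ denote closed intervals of $\R$ with non-empty interior.
They may be unbounded; an infinite bound imposes no condition.

\subsection{Definitions}

The following notions are taken from \cite{BS}, except that we number the
pieces from right to left.

\begin{defi}\label{def:fbm}
A process $\{X_t,\,t\in\R\}$ is an \emph{FBM} if there are random times $S_j$,
$j\in\N$, such that $S_j\to-\infty$ a.s.\ and each of the processes
$\{X_{S_j+t}-X_{S_j},\,t\ge0\}$ is a Brownian motion.
\end{defi}

\begin{defi}\label{def:dec}
Consider independent pairs $(B^k,T_k)$, $k\in\Z$, each consisting of a
Brownian motion and an a.s.\ finite stopping time in some normal filtration.
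Define $\sigma_k$ by $\sigma_0=0$ and $\sigma_k-\sigma_{k-1}=T_k$, and suppose
that $\sigma_k\to\pm\infty$ a.s.\ as $k\to\pm\infty$. The
\emph{concatenation} $X$ of these pairs is determined by $X_0=0$ and
\[
X_{-\sigma_k+t}-X_{-\sigma_k}=B^k_t,\qquad 0\le t\le T_k,\quad k\in\Z.
\]
Such a process, or a random space-time shift of it, is called
\emph{decomposable}. It is \emph{strongly decomposable} if the stopped pieces
are identically distributed.
\end{defi}

By the strong Markov property, a concatenation is an FBM with
$S_j=-\sigma_j$. We will read it backwards, writing $Y_u=X_{-u}$ and
$\rho_k(s)=B^k_{T_k-s}-B^k_{T_k}$. Thus
\begin{equation}\label{glue}
Y_{\sigma_{k-1}+s}=Y_{\sigma_{k-1}}+\rho_k(s),\qquad 0\le s\le T_k.
\end{equation}
Only the pairs with $k\ge1$ affect $\{Y_u,\,u\ge0\}$.

\subsection{Basic estimates}

Let $\gamma$ be the standard normal distribution and let
$\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\gamma)$. If $B$ is a
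Brownian motion then $Z_u=e^{-u/2}B_{e^u}$, $u\in\R$, is the stationary
Ornstein--Uhlenbeck process, with marginal $\gamma$ and generator
$\cA f=\frac12(f''-xf')$.

\begin{remark}\label{spectral}
We quote the following Sturm--Liouville facts; see \cite[p.~371]{Perkins}. On
$I=[c_1,c_2]$, where $-\infty\le c_1<c_2\le\infty$, the operator $\cA$ with
zero boundary values at the finite endpoints has eigenfunctions
$\psi^I_0,\psi^I_1,\dots$ which form an orthonormal basis of $L^2(I,\gamma)$.
The eigenvalues $-\lambda_j(I)$ satisfy $0\le\lambda_0(I)<\lambda_1(I)<\cdots$,
and $\psi^I_0>0$ in the interior of $I$. The number
$\lambda_0(c_1,c_2):=\lambda_0(I)$ is continuous in $(c_1,c_2)$ and decreases
strictly when $I$ is enlarged.

We extend the eigenfunctions by $0$ outside $I$. The semigroup of $Z$ killed
on leaving $I$ has the usual expansion (see \cite[Sect.~4.11]{IM}): for
$u\ge0$ and $f\in L^2(\gamma)$,
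\begin{equation}\label{expansion}
Q^I_uf=\sum_{j\ge0}e^{-\lambda_j(I)u}\langle f,\psi^I_j\rangle\,\psi^I_j .
\end{equation}
\end{remark}

By \eqref{expansion}, $Q^I_u$ is self-adjoint with norm $e^{-\lambda_0(I)u}$.
Hence, for $0<r\le t$,
\begin{equation}\label{upper}
\P\big(B_s/\sqrt s\in I\ \ \forall s\in[r,t]\big)
=\langle 1,Q^I_{\log(t/r)}1\rangle\le (r/t)^{\lambda_0(I)}.
\end{equation}
The expansion also shows that, in $L^2(\gamma)$,
\begin{equation}\label{limit}
\lim_{u\to\infty}e^{\lambda_0(I)u}Q^I_uf=\langle f,\psi^I_0\rangle\,\psi^I_0 .
\end{equation}

\section{Stopping at a backward slow point}\label{sec:stop}

Let $B$ be a Brownian motion and put $R^t_s=B_{t-s}-B_t$ for $0\le s\le t$.
For fixed $t$, this is a Brownian motion on $[0,t]$. Given $J\subset I$ and
$a\ge1$, we call a time $t\ge a$ \emph{good} for $(I,J,a)$ if
\begin{align}
R^t_s/\sqrt s&\in I\qquad\text{for all }s\in(0,t],\label{goodI}\\
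R^t_s/\sqrt s&\in J\qquad\text{for all }s\in[1,a]\cup\{t\}.\label{goodJ}
\end{align}

\begin{proposition}\label{stop}
If $\lambda_0(I)<1$, $J\subset I$ and $a\ge1$, then a first good time exists
a.s., and it is a stopping time.
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_0(I)$ and $\psi=\psi^I_0$. For $n\in\N$, call $t\ge a$
\emph{$n$-good} if \eqref{goodJ} holds and \eqref{goodI} holds for
$s\in[1/n,t]$. Denote this event by $A_n(t)$. Being good, or $n$-good, is a
closed condition on the pair $(t,B)$ and involves only the path up to time
$t$. So the events below are measurable, and the infimum of the good times is
a stopping time, which is good if it is finite. It remains to show that good
times exist.

\emph{Step 1: one time.} The Markov property of $Z$ at times $0$ and $\log a$
gives
\[
\P(A_n(t))=\big\langle Q^I_{\log n}1,\;
Q^J_{\log a}\,Q^I_{\log(t/a)}\one_J\big\rangle .
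\]
Therefore, by \eqref{limit},
\[
\lim_{n,t\to\infty}(nt/a)^{\lambda}\,\P(A_n(t))
=\langle1,\psi\rangle\,\langle\one_J,\psi\rangle\,
\langle\psi,Q^J_{\log a}\psi\rangle .
\]
The limit is positive, since its last factor is at least
$a^{-\lambda_0(J)}\langle\psi,\psi^J_0\rangle^2$ by \eqref{expansion}. Thus
there is $\kappa>0$ such that $\P(A_n(t))\ge\kappa(nt)^{-\lambda}$ for all
large $n$ and $t$.

\emph{Step 2: positive probability.} For large integers $n$ and $L$, let $N$
be the number of $n$-good times among $t_j=L+j/n$, $1\le j\le nL$. By Step 1,
$\E N\ge\frac\kappa2(nL)^{1-\lambda}$. If $i<j$ then $A_n(t_j)$ implies that
\[
R^{t_j}_s/\sqrt s\in I\qquad\text{for all }s\in[1/n,(j-i)/n].
\]
This event depends only on the increments of $B$ after $t_i$, so it is
independent of $A_n(t_i)$. By \eqref{upper}, its probability is at most
$(j-i)^{-\lambda}$. Consequently,
\[
\E N^2\le\Big(1+2\sum_{d=1}^{nL}d^{-\lambda}\Big)\E N
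\le\frac{3(nL)^{1-\lambda}}{1-\lambda}\,\E N,
\]
and $\P(N>0)\ge(\E N)^2/\E N^2\ge p:=\kappa(1-\lambda)/6$.

The $n$-good times in $[L,2L]$ form compact sets which decrease, as
$n\to\infty$, to the set of good times in $[L,2L]$. The latter set is
therefore non-empty with probability at least $p$. Since this holds for all
large $L$, Fatou's lemma shows that the set of good times is unbounded with
probability at least $p$.

\emph{Step 3: probability one.} Let $G$ be the event that there are good times
$u_j\to\infty$ for which $-B_{u_j}/\sqrt{u_j}$ converges to an interior point
$x$ of $J$. Step 2, applied with $J$ replaced by a compact interval in its
interior, shows that $\P(G)>0$.

Take a path in $G$ and change it in any way that preserves continuity and the
increments after some time $r$. This does not affect $R^{u_j}_s$ for
$s\le u_j-r$. For the remaining values $s\in[u_j-r,u_j]$, the new ratio
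$R^{u_j}_s/\sqrt s$ converges to $x$ uniformly as $j\to\infty$, so it lies in
$J\subset I$ for large $j$. Hence the new path is also in $G$. Thus $G$ is a
tail event for the increments of $B$, and $\P(G)=1$ by Kolmogorov's zero-one
law.
\end{proof}

\section{Minimum asymptotic range}\label{sec:min}

We can now prove \cite[Thm.~4.3]{BS}. For an FBM $X$, let
\[
\ell_-=\liminf_{t\to-\infty}X_t/\sqrt{|t|},\qquad
\ell_+=\limsup_{t\to-\infty}X_t/\sqrt{|t|}.
\]

\begin{theorem}[Burdzy and Scheutzow]\label{main}
Let $-\infty\le c_1<c_2\le\infty$.

{\rm(i)} If $\lambda_0(c_1,c_2)\ge1$, then every FBM satisfies
$\P(\ell_-\le c_1\text{ or }\ell_+\ge c_2)=1$.

{\rm(ii)} If $\lambda_0(c_1,c_2)\le1$, then some decomposable FBM satisfies
$c_1\le\ell_-\le\ell_+\le c_2$, a.s.

{\rm(iii)} If $\lambda_0(c_1,c_2)<1$ and $c_1\le0\le c_2$, then some
decomposable FBM $X$ satisfies, a.s.,
\[
c_1\sqrt{|t|}\le X_t\le c_2\sqrt{|t|}\qquad\text{for all }t\le0.
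\]
\end{theorem}

\begin{proof}
(i) The paths of $X$ are a.s.\ continuous. So if $c_1<\ell_-\le\ell_+<c_2$,
then the event
\[
D=\big\{(X_{v-s}-X_v)/\sqrt s\in I\ \ \forall v\in[0,1],\ s\ge r\big\}
\]
occurs for some $r\in\N$ and some compact interval $I\subset(c_1,c_2)$ with
rational endpoints. It suffices to fix $r$ and $I$ and show that $\P(D)=0$.
Note that $\lambda_0(I)>1$ by strict monotonicity.

Let $M\ge r$ be an integer and let $B_t=X_{S_j+t}-X_{S_j}$, with $S_j$ as in
Definition \ref{def:fbm}. Suppose that $D$ occurs and $S_j\le-M$. Then the
integer $n=\lceil-S_j\rceil$ is at least $M$ and $v=S_j+n$ lies in $[0,1]$, so
\[
(B_{n-s}-B_n)/\sqrt s\in I\qquad\text{for all }s\in[r,n].
\]
For each deterministic $n$, the probability of the displayed event is bounded
by \eqref{upper}. The union bound yields
\[
\P(D)\le\P(S_j>-M)+\sum_{n\ge M}(r/n)^{\lambda_0(I)}.
\]
Letting $j\to\infty$ and then $M\to\infty$, we obtain $\P(D)=0$.

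\medskip
In the other two parts we may assume that $c_2>0$, by the symmetry
$X\mapsto-X$, $(c_1,c_2)\mapsto(-c_2,-c_1)$. We take independent Brownian
motions $B^k$ and set $T_k=1$ for $k\le0$. For $k\ge1$, we let $T_k$ be the
first good time of $B^k$ for a triple $(I_k,J_k,a_k)$, specified below, to
which Proposition \ref{stop} applies. Since $1\le T_k<\infty$, the
concatenation $X$ is a decomposable FBM. We use the notation of \eqref{glue}.

\medskip
(ii) Let $c=\max(c_1,0)$. We first check that
\begin{equation}\label{room}
[c,\sqrt2\,c]\subset[c_1,c_2].
\end{equation}
This is clear if $c_1\le0$, so suppose that $c_1>0$. The polynomials $x^2-1$
and $3x-x^3$ are positive Dirichlet eigenfunctions of $\cA$ on $(1,\infty)$
and $(0,\sqrt3)$, with eigenvalues $-1$ and $-3/2$. A positive function is not
orthogonal to $\psi_0^I$, so $\lambda_0(1,\infty)=1$ and
$\lambda_0(0,\sqrt3)=3/2$. Since $\lambda_0(c_1,c_2)\le1$, strict monotonicity
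forces $c_1\le1$ and $c_2>\sqrt3$. This proves \eqref{room}.

Take
\[
I_k=[c_1-1/k,\,c_2+1/k],\qquad J_k=[c,\,c+1/k].
\]
Then $J_k\subset I_k$, and $\lambda_0(I_k)<1$ by strict monotonicity (or
because $\lambda_0(\R)=0$). The law of $(\sigma_{k-1},Y_{\sigma_{k-1}})$ is
determined by $a_1,\dots,a_{k-1}$. We can therefore choose the constants
$a_k\ge1$ one after another so that
\[
\P\big(\sigma_{k-1}+Y_{\sigma_{k-1}}^2>a_k/k\big)\le2^{-k}.
\]
By the Borel--Cantelli lemma, a.s., $\sigma_{k-1}=o(a_k)$ and
$Y_{\sigma_{k-1}}=o(\sqrt{a_k})$. Since $T_k\ge a_k$ and
$\rho_k(T_k)/\sqrt{T_k}\in J_k$, it follows that
$Y_{\sigma_k}/\sqrt{\sigma_k}\to c$.

Now let $u=\sigma_{k-1}+s$ with $0<s\le T_k$, and put
$\alpha=\sqrt{\sigma_{k-1}/u}$ and $\beta=\sqrt{s/u}$. We have
$\alpha^2+\beta^2=1$, so $1\le\alpha+\beta\le\sqrt2$. By \eqref{glue}, as
$k\to\infty$, uniformly in $s$,
\[
\frac{Y_u}{\sqrt u}=\alpha c+\beta\,\frac{\rho_k(s)}{\sqrt s}+o(1)
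=(\alpha+\beta)z+o(1),
\]
where $z$ is a convex combination of $c$ and $\rho_k(s)/\sqrt s$. There are
two cases.

If $s\in[1,a_k]$ then $z\in J_k$, so $Y_u/\sqrt u$ is within $o(1)$ of
$[c,\sqrt2\,c]$.

If $s\notin[1,a_k]$ then $\beta^2\le1/\sigma_{k-1}=o(1)$ or
$\alpha^2\le\sigma_{k-1}/a_k=o(1)$. Hence $\alpha+\beta=1+o(1)$, while
$z\in I_k$.

In view of \eqref{room}, the two cases together give
$c_1\le\ell_-\le\ell_+\le c_2$.

\medskip
(iii) By continuity of $\lambda_0$, there is $b\in(0,c_2)$ with
$\lambda_0(c_1,b)<1$. Let $\delta=\min(b,c_2-b)$ and take
\[
I_k=[c_1,b],\qquad J_k=[0,2^{-k}\delta],\qquad a_k=1.
\]
Let $u=\sigma_{k-1}+s$ with $k\ge1$ and $0<s\le T_k$. The sum
$Y_{\sigma_{k-1}}=\sum_{j=1}^{k-1}\rho_j(T_j)$ lies in $[0,\delta\sqrt u]$,
because its $j$-th term lies in $[0,2^{-j}\delta\sqrt{T_j}]$. Since $c_1\le0$,
\eqref{glue} gives
\[
c_1\sqrt u\le c_1\sqrt s\le Y_u\le\delta\sqrt u+b\sqrt s\le c_2\sqrt u .
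\qedhere
\]
\end{proof}

\section{Maximum asymptotic range}\label{sec:max}

The other growth theorem of Burdzy and Scheutzow, \cite[Thm.~3.3]{BS}, also
has a brief proof. The construction is essentially theirs. As in part (ii)
above, we choose each constant to dominate the position already reached, and
this makes their appeal to the law of the iterated logarithm unnecessary.

\begin{theorem}[Burdzy and Scheutzow]
Let $f:[0,\infty)\to[0,\infty)$ be increasing. Then some strongly decomposable
FBM $X$ satisfies, a.s.,
\[
\limsup_{t\to-\infty}\,(X_t-f(-t))\ge0,\qquad
\liminf_{t\to-\infty}\,(X_t+f(-t))\le0.
\]
\end{theorem}

\begin{proof}
For $k\in\Z$, take Brownian motions $B^k$, fair signs $\theta_k$ and random
variables $N_k$ with $\P(N_k=m)=2^{-m}$, $m\in\N$, all independent. Given
constants $y_1<y_2<\cdots$, let $X$ be the concatenation of the i.i.d.\ pairs
$(B^k,T_k)$, where
\[
T_k=\inf\{t\ge1:\theta_k(B^k_{t-1}-B^k_t)\ge y_{N_k}\}.
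\]
This is an a.s.\ finite stopping time for the filtration of $B^k$ enlarged by
$(\theta_k,N_k)$.

Let $K_m=\min\{k\ge1:N_k\ge m\}$ and $\tau_m=\sigma_{K_m-1}$. The law of
$(\tau_m,Y_{\tau_m})$ is determined by $y_1,\dots,y_{m-1}$, so we can choose
the $y_m$ successively with
$\P(|Y_{\tau_m}|+f(\tau_m+1)>y_m)\le2^{-m}$. By \eqref{glue} and the
Borel--Cantelli lemma, a.s., for all large $m$,
\[
\theta_{K_m}Y_{\tau_m+1}\ge y_m-|Y_{\tau_m}|\ge f(\tau_m+1).
\]
The sequence $(K_m)$ tends to infinity and is independent of the signs, so
$\theta_{K_m}$ takes both values infinitely often. Since
$\tau_m\ge K_m-1\to\infty$, the theorem follows.
\end{proof}

\section{Open problems}\label{sec:open}

Our proof of Theorem \ref{main} leaves two natural questions unanswered.

\begin{problem}
Does part (iii) remain true without the assumption $c_1\le0\le c_2$?
\end{problem}

\begin{problem}
For which pairs $(c_1,c_2)$ can the process in part (ii) be chosen strongly
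decomposable?
\end{problem}

\end{document}
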